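# Global stability of Sarma and chiral η superfluids on the spin-imbalanced Lieb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the BCS mean-field potential of the spin-imbalanced Lieb lattice Hubbard model over all complex, site-dependent order parameters. At strong attraction we prove that the Sarma state is the unique global minimum, up to a phase, in an explicit parameter region and uniformly in the system size. We also find two new polarized superfluids: a chiral η phase, whose order parameter is intrinsically complex, and an η phase that lives on the corner sites alone. The unpaired fermions act as π junctions and frustrate the order parameter, and the resulting degeneracy is lifted at eighth order in the hopping. At weak attraction we prove that the flat band sustains imbalanced superfluidity for arbitrarily small coupling, and we determine its amplitude and pair momenta. Every global minimum then has local Sarma order for an explicit range of chemical potentials, and is spatially modulated near the Van Hove singularity.

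## I. Introduction

A Fermi superfluid can accommodate a spin imbalance in several ways. Its pairs may acquire momentum, as proposed by Fulde and Ferrell (FF) and by Larkin and Ovchinnikov (LO) [1]. They may stay at zero momentum and coexist with the excess fermions, as in the Sarma phase [2]. The system may also separate into a balanced superfluid and a normal gas. The simplest Sarma solutions are unstable [3], although several bands can stabilize them [4]. To establish any of these phases, one has to compare it with all spatial textures of the order parameter.

Flat bands (FBs) favour imbalanced pairing. Huhtinen *et al.* [5] found modulated superfluids on the Lieb and kagome lattices, traced them to pairing between a FB and a dispersive band, and supported them by dynamical mean-field theory. Tylutki and Törmä [6] computed the Lieb lattice phase diagram for attractions of three to four times the hopping. They found FF phases, η phases (with pair momentum at the zone boundary), and a Sarma phase with $\Delta_A=0$ and $\Delta_B=-\Delta_C$. Their evidence for stability is numerical minimization within the FF ansatz, together with self-consistent solutions on a finite lattice. They also reported that imbalanced superfluidity disappears at weak attraction. Related magnetic patterns appear in numerical Hartree–Fock studies of repulsive Lieb lattice models [7].

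Rigorous results are scarcer. Bach, Lieb and Solovej analysed the unrestricted mean-field theory of the attractive Hubbard model without imbalance [8]. For imbalanced gases, the study of the gap equation in Ref. [9] and the recent proof of a first-order transition by Lemm and Roos [10] assume translation invariance. To our knowledge, none of the imbalanced superfluids of Refs. [5,6] has been proved to be a global minimum.

Here we treat the functional of Ref. [6] analytically and without any ansatz, at both strong and weak coupling. Section II defines the model and Sec. III states the results. At strong coupling, Sec. IV locates the unpaired fermions and Sec. V derives the η and Sarma phases. Section VI treats weak coupling. Section VII summarizes the results and their limits.

## II. Model

We take a periodic lattice of $L\times L$ unit cells, with $L\ge6$ even. Cell $(l,m)$ has a corner site A at $(l,m)$ and edge sites B at $(l+\frac12,m)$ and C at $(l,m+\frac12)$. The hopping matrix $K$ equals $-J$ between neighbouring sites. The on-site interaction is $U=-g<0$, the chemical potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$, and $k_B=1$. Up to a constant, the real-space thermodynamic potential of Ref. [6] is

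$$
\Omega(\Delta)=\frac{\|\Delta\|^2}{g}-T\,\mathrm{Tr}\ln\left(1+e^{-H_\Delta/T}\right),\qquad
H_\Delta=\begin{pmatrix}K-\mu_\uparrow&\Delta\\ \Delta^\dagger&-K+\mu_\downarrow\end{pmatrix}. \tag{1}
$$

Here $\Delta$ is diagonal, with an arbitrary complex entry $\Delta_x$ at each site, and $\|\Delta\|^2=\sum_x|\Delta_x|^2$. At $T=0$ the second term is the sum of the negative eigenvalues of $H_\Delta$. By a *minimizer* we always mean a global one. The polarization per cell is

$$
n_\uparrow-n_\downarrow=L^{-2}\,\mathrm{Tr}\,(1+e^{H_\Delta/T})^{-1}-3. \tag{2}
$$

Let $c_x=\cos(k_x/2)$, $c_y=\cos(k_y/2)$ and $r^2=c_x^2+c_y^2$. The bands of $K$ are $0$ and $\pm2Jr$, with Van Hove singularities at $\pm2J$. The FB has Bloch vector $(0,c_y,-c_x)/r$, and the upper band has $(-1,c_x/r,c_y/r)/\sqrt2$.

Throughout, $c$ and $C$ are positive constants independent of $L$, $T$ and $g/J$.

## III. Phase diagrams

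### A. Strong coupling

For $0<|\mu|<g/2$, write

$$
\tau=1-\frac{4\mu^2}{g^2},\qquad h=\frac g4+\frac{\mu^2}{g}+\frac{2J^2}{g}\,b,
$$

and define

$$
b_-=-\frac{4(1-\tau)(2+\tau)}{\tau},\qquad b_+=\frac{4(2-\tau)}{\tau}.
$$

With $\nu=(1-\tau)/\tau$, we also need

$$
p_n=\binom{n+2}{3}+\frac\tau2\binom{n+1}{2}+\frac{3n}{8}\tau^2+\frac5{16}\tau^3,\qquad
\bar p=2p_1+16\nu p_2+16\nu^2p_3. \tag{3}
$$

The functions $p_1$ and $p_2$ increase with $\tau$, and $p_2>2p_1$. Since

$$
\tau^2\bar p=160-208\tau+44\tau^2+6\tau^3+\tfrac74\tau^4+\tfrac58\tau^5,
$$

$\bar p$ decreases from $\infty$ to $2p_1(1)$ on $(0,1]$. Each of the equations $\bar p^{\,2}=8p_1p_2$ and $\bar p=2p_2$ therefore has exactly one root. We call the corresponding values of $|\mu|$

$$
\mu_1\approx0.113\,g,\qquad \mu_2\approx0.130\,g .
$$

**Theorem 1.** *Fix $\mu/g$ and $b$ in one of the regions below. For all sufficiently large $g/J$, all $0\le T\le J$ and all even $L\ge6$, the minimizers of (1) are, up to an overall phase, exactly the listed states. The threshold for $g/J$ is independent of $L$ and locally uniform in $\mu/g$ and $b$.*

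| Region | Phase | $\Delta_A$ | $\Delta_B$ | $\Delta_C$ | $n_\uparrow-n_\downarrow$ at $T=0$ |
|---|---|---|---|---|---|
| $b<b_-$ | BCS | $R'$ | $R$ | $R$ | 0 |
| $b_-<b<0$, $\lvert\mu\rvert>\mu_2$ | Sarma | 0 | $R$ | $-R$ | 1 |
| $b_-<b<0$, $\lvert\mu\rvert<\mu_1$ | chiral η | 0 | $\epsilon R$ | $\pm i\epsilon R$ | 1 |
| $0<b<b_+$ | corner η | $\epsilon R$ | 0 | 0 | 2 |
| $b>b_+$ | normal | 0 | 0 | 0 | 3 |

*Here $\epsilon=(-1)^{l+m}$, and $R,R'=\frac g2\sqrt\tau+O(J^2/g)$. The Sarma threshold is sharp: if $b_-<b<0$ and $|\mu|<\mu_2$, no Sarma configuration is a minimizer at large $g/J$.*

The chiral η phase has the same momentum $(\pi,\pi)$ as the η-II phase of Ref. [6]. Its components have relative phase $\pm\pi/2$, whereas in Ref. [6] $\Delta_B=\pm\Delta_C$.

### B. Weak coupling

Now let $\mu_\downarrow$ be close to the FB, and fix $0<\mu_\uparrow<2\sqrt2J$ with $\mu_\uparrow\ne2J$. A prime denotes evaluation at $\mathbf k-\mathbf q$. Define the $2\times2$ matrix

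$$
\lambda(\mathbf q;\varepsilon)=\int\frac{d^2k}{(2\pi)^2}\,\delta(2Jr-\varepsilon)\,\mathbf u\mathbf u^{T},\qquad
\mathbf u=\frac{(c_xc_y',\,-c_yc_x')^T}{rr'}. \tag{4}
$$

Put $\lambda(\mathbf q)=\lambda(\mathbf q;\mu_\uparrow)$, and let $\lambda_*>0$ be its largest eigenvalue, maximized over $\mathbf q\in[-\pi,\pi]^2$. Let $z(\mathbf q)=(z_B,z_C)^T$ be the unitary Fourier transform of $\Delta$ on the edge sites, taken with their true positions. Finally, put $D=\|\Delta\|/L$.

**Theorem 2.** *Let $g/J\to0$, with $|\mu_\downarrow|+T\le Je^{-3/(g\lambda_*)}$ and $L\ge L_0(g)$. Every minimizer has the following properties.*

*(a) Its amplitude is $D=J\exp[-(1+o(1))/(g\lambda_*)]$. Its polarization is at least $n_+-o(1)$, where $n_+>0$ is the fraction of the upper band below $\mu_\uparrow$. Its pair momenta concentrate where $\lambda_*$ is attained:*

$$
\sum_{x\in A}|\Delta_x|^2+\sum_{\mathbf q}z^\dagger\left[1-\lambda(\mathbf q)/\lambda_*\right]z=o(1)\,\|\Delta\|^2. \tag{5}
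$$

*(b) If $\mu_\uparrow>\sqrt{6.8}\,J\approx2.61J$, then $c\le (D/J)\,e^{1/(g\lambda_*)}\le C$, and the order is of Sarma type:*

$$
Q:=\sum_{x\in A}|\Delta_x|^2+\sum_{\mathbf q}\left(|z_B+z_C|^2+|\mathbf q|^2|z|^2\right)\le C\,\frac gJ\,\|\Delta\|^2. \tag{6}
$$

*(c) If $\mu_\uparrow$ is close enough to $2J$, a fixed neighbourhood of $\mathbf q=0$ carries a vanishing fraction of $\|\Delta\|^2$.*

The range in (b) contains $\mu_\uparrow=2.7J$, the value at the Sarma point examined in Ref. [6].

## IV. Paired and unpaired sites

In this section and the next we set $g=2$, so that $J\to0$. Then $\tau=1-\mu^2$ and $h=\frac12(1+\mu^2)+bJ^2$, which lies strictly between $|\mu|$ and $1$.

We change the sign of the lower Nambu component on the A sites, and absorb the resulting sign into $\Delta_A$. This turns $H_\Delta+h$ into $K+M$, where $K$ acts on both components and

$$
M_x=\begin{pmatrix}-\mu&\Delta_x\\ \bar\Delta_x&\mu\end{pmatrix}.
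$$

The eigenvalues of $M_x$ are $\pm E_x$, with $E_x=(\mu^2+|\Delta_x|^2)^{1/2}$. Up to a constant,

$$
\Omega=\tfrac12\|\Delta\|^2+\mathrm{Tr}f(K+M),\qquad f(w)=-T\ln\left(1+e^{(w-h)/T}\right).
$$

### A. Expansion in the hopping

An isolated site at $T=0$ has the potential

$$
\mathcal V(\Delta_x)=\min\left\{\tfrac12|\Delta_x|^2,\ \tfrac12(E_x-1)^2+bJ^2\right\}.
$$

Since $|f'|\le1$, cutting the bonds at one site changes $\Omega$ by at most $CJ$. The temperature changes the potential of an isolated site by at most $CT\le CJ$. Varying a single $\Delta_x$ therefore shows that a minimizer obeys $\mathcal V(\Delta_x)\le CJ$ at every site. Each site is thus either

- *unpaired*, with $|\Delta_x|=O(\sqrt J)$, or
- *paired*, with $|\Delta_x|=\sqrt\tau+O(\sqrt J)$.

For all such configurations the spectrum of $K+M$ stays away from $h$, and each paired site contributes one level above $h$. By (2), the polarization at $T=0$ is the number of unpaired sites per cell.

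The gap permits an expansion in closed walks, as for the Falicov–Kimball model [11]. With $G=(w-M)^{-1}$,

$$
\mathrm{Tr}f(K+M)-\mathrm{Tr}f(M)=-\oint\frac{dw}{2\pi i}\,f'(w)\ln\det(1-GK).
$$

We use one fixed contour on each side of the line $\mathrm{Re}\,w=h$. Up to $O(e^{-c/T})$, $f'$ equals $-1$ on the right contour and $0$ on the left one. Hence

$$
\Omega=\sum_x\mathcal V(\Delta_x)+\sum_{n\ge1}J^{2n}F_n+\Omega_{\rm th},\qquad
F_n=-\frac1n\oint_{w\approx1}\frac{dw}{2\pi i}\,\mathrm{Tr}X^n. \tag{7}
$$

Here $X=J^{-2}(GK)^2$, restricted either to the corner sites or to the edge sites. Both choices give the same traces.

Call a functional *regular of range $n$* if it is a sum, over corner sites $a$, of translates of one real function of the $\Delta_x$ within distance $n$ of $a$. This function must be invariant under a global phase, complex conjugation and the point group at $a$.

Grouping walks by their starting corner shows that $F_n$ is regular of range $n$. Its local term and the first two derivatives of that term are bounded by $C^n$. The thermal part $\Omega_{\rm th}$ is a series of the same kind, starting at order $J^0$, with an extra factor $e^{-c/T}\le e^{-c/J}$. We count it among the terms of order $J^{10}$.

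### B. Location of the unpaired fermions

Write $v_x=\Delta_x/|\Delta_x|$ on paired sites. A bond $xy$ contributes to $F_1$ the amount

$$
-\oint\frac{dw}{2\pi i}\,\frac{2\left(w^2+\mu^2+\mathrm{Re}\,\Delta_x\bar\Delta_y\right)}{(w^2-E_x^2)(w^2-E_y^2)}. \tag{8}
$$

We share the energy $bJ^2$ of a paired site equally among its bonds. In units of $J^2$, and up to $O(\sqrt J)$, the bond energies are then:

| Corner | Edge | Energy |
|---|---|---|
| paired | paired | $\frac34b-\tau+\frac\tau4\lvert v_x+v_y\rvert^2$ |
| unpaired | paired | $\frac12b-(2-\tau)/\tau$ |
| paired | unpaired | $\frac14b-(2-\tau)/\tau$ |
| unpaired | unpaired | $0$ |

With optimal phases in the first row, the four rows are strictly lowest for $b<b_-$, $b_-<b<0$, $0<b<b_+$ and $b>b_+$, respectively.

Consider the last three cases. Let $\mathcal B$ be the set of sites at which a minimizer has the wrong type. Reset $\Delta_x$ on $\mathcal B$ to $0$ or $\sqrt\tau$, whichever is the right type. Every bond touching $\mathcal B$ gains at least $cJ^2$, and the remaining on-site energy does not increase. All higher terms change by at most $CJ^4|\mathcal B|$. Hence $\mathcal B$ is empty.

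If all sites are unpaired, every $F_n$ vanishes and $\Omega(\Delta)-\Omega(0)=(\frac12+o(1))\|\Delta\|^2$. This proves the last row of Theorem 1.

### C. Control of higher orders

An error proportional to $L^2$ could not exclude dilute defects or slow twists. We need errors that vanish on the proposed minimizer.

Fix one of the four superfluid rows of Theorem 1, and let $\mathcal S$ be its set of phase patterns. This set is a circle, except in the chiral case, where it is two circles labelled by a chirality $\chi=\pm1$. Let $\Delta_*$ be a configuration of that row whose amplitudes $R_x\in\{R,R'\}$ minimize $\Omega$ near $\sqrt\tau$. Since $\mathcal V''(\sqrt\tau)=\tau>0$, these amplitudes are unique and equal $\sqrt\tau+O(J^2)$.

For a configuration with the same paired sites, write $\Delta_x=(R_x+\rho_x)v_x$ on paired sites and $\Delta_x=\zeta_x$ on unpaired ones. Put $\sigma^2=\|\rho\|^2+\|\zeta\|^2$. Let $\Delta^\flat$ have the same phases $v$, but $\rho=\zeta=0$.

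For each corner $a$, let $v^a\in\mathcal S$ be a pattern closest to $v$ on the four plaquettes around $a$. Call this distance $d_a$, and set

$$
\mathcal D=\sum_a d_a^2 .
$$

Neighbouring windows overlap on enough sites to determine a pattern, so $\mathcal D=0$ only if $v\in\mathcal S$.

**Lemma 1.** *Let $F$ be regular of range $n$, with its local term and the first two derivatives of that term bounded by one. Put $\ell_x=\partial F/\partial\rho_x$ at $\Delta_*$. Then*

$$
|F(\Delta^\flat)-F(\Delta_*)|\le Cn^C\,\mathcal D, \tag{9}
$$

$$
\Big|F(\Delta)-F(\Delta^\flat)-\sum_x\ell_x\rho_x\Big|\le Cn^C\left(\sigma^2+\sigma\sqrt{\mathcal D}\right). \tag{10}
$$

*Proof.* We suppress powers of $n$. Let $\delta_a$ be the sum of $d_{a'}$ over $|a'-a|\le2n+1$, so that $\sum_a\delta_a^2=O(\mathcal D)$. Chaining overlapping windows gives $|v_x-v^a_x|=O(\delta_a)$ and $\sup|v^{a'}-v^a|=O(\delta_a)$ for $x$ and $a'$ within distance $2n$ of $a$.

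At a reference state the gradient in $\rho$ is $\ell$, for every pattern in $\mathcal S$. The gradient in $\zeta$ vanishes, because a rotation about an unpaired site multiplies the pattern by $-1$ or $\pm i$. At $\Delta^\flat$, the gradients at sites next to $a$ differ from these values by $O(\delta_a)$. Taylor expansion in $(\rho,\zeta)$ and the Cauchy–Schwarz inequality give (10).

For (9), expand the local term at $a$ in the phases around $v^a$. The quadratic remainders sum to $O(\mathcal D)$. For the three real patterns, invariance under conjugation removes the linear terms. In the chiral case they sum to

$$
\sum_{\mathbf d}e_{\mathbf d}\,I(\mathbf d),\qquad
I(\mathbf d)=\sum_a\chi_a\,\mathrm{Im}\left(v_{a+\mathbf d}\,\bar v^a_{a+\mathbf d}\right),
$$

where $\mathbf d$ runs over edge positions relative to a corner and $\chi_a$ is the chirality of $v^a$.

Inversion symmetry gives $e_{-\mathbf d}=e_{\mathbf d}$. The sums of $e_{\mathbf d}$ over B positions and over C positions are equal by rotation symmetry. They add to zero by phase invariance, so each vanishes.

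Fix an edge site $o$. For a lattice vector $\mathbf m$, put $W(\mathbf m)=\sum_a\chi_a\mathrm{Im}(v_o^{a+\mathbf m}\bar v_o^a)$. Small phase differences add, and terms with unequal chiralities occur only where $\delta_a\ge c$. For $\mathbf d$ and $\mathbf d'$ on the same sublattice we therefore have

$$
I(\mathbf d)-I(\mathbf d')=W(\mathbf d-\mathbf d')+O(\mathcal D),\qquad W(-\mathbf m)=-W(\mathbf m)+O(\mathcal D).
$$

So $I(\mathbf d)+I(-\mathbf d)$ is constant on each sublattice up to $O(\mathcal D)$. By the properties of $e_{\mathbf d}$, the linear terms sum to $O(\mathcal D)$. ∎

The terms linear in $\rho$ cancel when all orders of (7) are added, because the amplitudes of $\Delta_*$ are stationary. We omit them from now on.

### D. BCS phase

Let $b<b_-$, and let $\mathcal B$ be the set of unpaired sites of a minimizer. Define $\rho$ and $\mathcal D$ after resetting $\Delta_x=R_x$ on $\mathcal B$. Then $\mathcal D\le C\left(\sum|v_x+v_y|^2+|\mathcal B|\right)$, where the sum runs over bonds not touching $\mathcal B$.

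By the table of bond energies, the orders $J^0$ and $J^2$ exceed their values at $\Delta_*$ by at least $c(\|\rho\|^2+J^2\mathcal D+J^2|\mathcal B|)$. By Lemma 1, the higher orders contribute $O(J^4)(\|\rho\|^2+\mathcal D+|\mathcal B|)$. Thus $\mathcal B$ is empty and $\rho=\mathcal D=0$. Restoring the sign of $\Delta_A$ gives the first row of Theorem 1.

## V. η and Sarma phases

In the remaining rows, all neighbours of an unpaired site $u$ are paired. Define

$$
s_u=\sum_{x\sim u}v_x .
$$

All three reference states have $s=0$.

Let $\mathsf B$ be the adjacency matrix with rows indexed by unpaired sites and columns by paired sites. Put $\mathcal L=\mathsf B\mathsf B^T$ and $V=\mathsf B\,\mathrm{diag}(v)\,\mathsf B^T$. At $\Delta^\flat$, the matrix $X$ on the unpaired sites is similar to

$$
\frac1y\begin{pmatrix}\beta\mathcal L&\kappa V\\ \kappa V^\dagger&\beta^{-1}\mathcal L\end{pmatrix},\qquad
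y=w^2-\mu^2-R^2,\quad \beta=\frac{w-\mu}{w+\mu},\quad \kappa^2=\frac{R^2}{w^2-\mu^2}. \tag{11}
$$

The integrals in (7) are residues at $y=0$. In the limit $R^2\to\tau$,

$$
dw=\frac{dy}{2\sqrt{1+y}},\qquad \kappa^2=\frac1{1+y/\tau},\qquad \beta+\beta^{-1}=2+4\nu\kappa^2. \tag{12}
$$

### A. Fourth order and the corner η phase

Two paired sites share at most one neighbour, so $\mathrm{Tr}\,VV^\dagger=\|s\|^2+\text{const}$. Equations (11) and (12) then give

$$
F_2(\Delta^\flat)-F_2(\Delta_*)=\left(\frac1{2\tau}+\frac14+o(1)\right)\|s\|^2 .
$$

A closed walk of four steps visits at most two paired sites. At $\zeta=0$, its only phase dependence is a term $\mathrm{Re}\,v_x\bar v_{x'}$ for two neighbours of one unpaired site. Its terms linear in $\zeta_u$ are multiples of $\mathrm{Re}\,\bar\zeta_uv_x$ with $x\sim u$. After summing over neighbours, the gradients of $F_2$ in $\rho$ and $\zeta$ differ from their reference values by $O(\|s\|)$ in norm. Restoring $\rho$ and $\zeta$ thus changes $F_2$ by $O(\sigma^2+\sigma\|s\|)$.

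From (8),

$$
F_1(\Delta)-F_1(\Delta_*)=-\left(\tau^{-1/2}+o(1)\right)\mathrm{Re}\sum_u\bar\zeta_us_u+O(\sigma^2).
$$

The orders up to $J^4$ therefore contribute to $\Omega(\Delta)-\Omega(\Delta_*)$ the amount

$$
\frac\tau2\|\rho\|^2+\frac12\Big\|\zeta-\frac{J^2s}{\sqrt\tau}\Big\|^2+\frac{J^4}4\|s\|^2+o(1)\left(\sigma^2+J^4\|s\|^2\right)
\ \ge\ c\left(\sigma^2+J^4\|s\|^2\right). \tag{13}
$$

The positive coefficient of $\|s\|^2$ makes each unpaired site a π junction. This is the negative Josephson coupling known for singly occupied impurities and polarized barriers [12].

If the edge sites are unpaired, $s_u$ is the sum of two neighbouring corner phases, so $\mathcal D\le C\|s\|^2$. By Lemma 1 the higher orders are $O(J^6)(\sigma^2+\mathcal D)$, which (13) dominates. A minimizer therefore has $\sigma=\mathcal D=0$. This proves the corner η row.

### B. Eighth order

If the corners are unpaired, $s=0$ says that $v$ is itself a FB wave function. Its unit-modulus solutions are the highly degenerate ground states of the checkerboard XY antiferromagnet [13]. They include the Sarma pattern, η patterns and diagonal FF spirals, so we must go to higher order.

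Write $\mathcal L=4+\mathsf A$, where $\mathsf A$ is the adjacency matrix of the square lattice of corners. Write $V=\mathsf S+\mathsf Y$, where $\mathsf S=\mathrm{diag}(s)$ and $\mathsf Y$ hops across the edge $x$ with amplitude $v_x$. Traces with an odd number of hops vanish.

The phases enter $F_3$ only through $\mathrm{Tr}\,\mathcal LVV^\dagger=6\|s\|^2+\text{const}$. Sixth order therefore leaves the degeneracy intact.

The phase-dependent part of $y^4\,\mathrm{Tr}X^4$ is

$$
4\kappa^2(\beta^2+\beta^{-2})\,\mathrm{Tr}\,\mathcal L^2VV^\dagger+4\kappa^2\,\mathrm{Tr}\,\mathcal LV\mathcal LV^\dagger+2\kappa^4\,\mathrm{Tr}(VV^\dagger)^2 .
$$

Terms with two or more factors of $\mathsf S$ or $\mathsf S^\dagger$ are $O(\|s\|^2)$. Terms with one such factor either vanish or reduce to $\mathrm{Tr}\,\mathsf S\mathsf A\mathsf Y^\dagger=\|s\|^2$. Backtracking walks have weight $1$, or $v_x\bar v_{x'}$ for two edges at one corner, so they sum to a constant plus a multiple of $\|s\|^2$.

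This leaves the eight rooted, oriented walks around each plaquette. Let $\theta_1,\dots,\theta_4$ be the phases on its edges, in cyclic order. The three traces receive $2C_1$, $4C_2$ and $8C_3$, respectively, where

$$
\begin{aligned}
C_1&=\textstyle\sum_{j=1}^4\cos(\theta_j-\theta_{j+1}),\\
C_2&=\cos(\theta_1-\theta_3)+\cos(\theta_2-\theta_4),\\
C_3&=\cos(\theta_1-\theta_2+\theta_3-\theta_4).
\end{aligned}
$$

Extracting the coefficient of $y^3$ with (12) gives

$$
\oint\frac{dw}{2\pi i}\,\frac{\kappa^{2n}}{y^4}=-\frac{p_n}{2\tau^3},\qquad
\beta^2+\beta^{-2}=2+16\nu\kappa^2+16\nu^2\kappa^4 .
$$

A plaquette thus contributes $\tau^{-3}(\bar pC_1+2p_1C_2+2p_2C_3)$ to $F_4$.

Up to a common phase, write $\theta_{1,3}=\phi_1\pm\phi_2$ and $\theta_{2,4}=\pm\phi_3$, and put $t_j=\cos\phi_j$. Then $C_1=4t_1t_2t_3$, $C_2=2(t_2^2+t_3^2-1)$ and $C_3=2t_1^2-1$. Hence

$$
F_4(\Delta^\flat)=\text{const}+\frac4{\tau^3}\sum_{\rm plaquettes}\Phi+O(\|s\|^2),\qquad
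\Phi=\bar p\,t_1t_2t_3+p_1(t_2^2+t_3^2)+p_2t_1^2 . \tag{14}
$$

At the exact amplitude $R$, the formula is the same with coefficients shifted by $O(J^2)$. This preserves the strict inequalities used below.

We minimize $\Phi$ using

$$
\Phi\ge|t_2t_3|\,(2p_1-\bar p|t_1|)+p_2t_1^2 , \tag{15}
$$

whose right side is linear in $|t_2t_3|\in[0,1]$.

*Chiral η phase.* Suppose $\bar p^{\,2}<8p_1p_2$. Then $2p_1-\bar p|t_1|+p_2t_1^2>0$ for all $t_1$. It follows that $\Phi>0$ except at $t_1=t_2=t_3=0$, where the Hessian is positive definite. At this minimum, opposite edges have opposite values of $v$, and adjacent edges differ in phase by $\pm\pi/2$. If the four plaquettes around $a$ are of this form and $s_a=0$, the window is a chiral η pattern.

*Sarma phase.* Suppose $\bar p>2p_2$. Since $p_2>2p_1$, the minimum of (15) is $2p_1-\bar p+p_2<0$, and $\Phi$ attains it only at $t_1t_2t_3=-1$. Adjacent edges then have opposite signs, which is the Sarma pattern. The derivatives of $\Phi$ in $|t_1|$ and $|t_{2,3}|$ are $2p_2-\bar p<0$ and $2p_1-\bar p<0$, so this minimum is nondegenerate in the angles.

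In both cases, compactness and nondegeneracy on each window give

$$
\|s\|^2+\sum_{\rm plaquettes}(\Phi-\Phi_{\min})\ge c\,\mathcal D . \tag{16}
$$

### C. Global stability

We now add (13), the sixth-order term and (14), and use (16). For $F_3$ and $F_4$ we restore $\rho$ and $\zeta$ by (10). For all higher terms we use both (9) and (10). The result is

$$
\begin{aligned}
\Omega(\Delta)-\Omega(\Delta_*)\ \ge\ &c\left(\sigma^2+J^4\|s\|^2+J^8\mathcal D\right)\\
&-CJ^6\left(\|s\|^2+\sigma^2+\sigma\sqrt{\mathcal D}\right)-CJ^{10}\mathcal D .
\end{aligned} \tag{17}
$$

Since $J^6\sigma\sqrt{\mathcal D}\le J^2(\sigma^2+J^8\mathcal D)$, the second line is smaller than the first by a factor $O(J^2)$. A minimizer must have $\sigma=\mathcal D=0$. This proves the Sarma and chiral η rows.

It remains to prove sharpness. Let $\bar p<2p_2$, and suppose that a Sarma configuration is a minimizer. By Sec. IV its amplitude is close to $\sqrt\tau$. Multiply the four edges of every plaquette $(l,m)$ with $l+m$ even by $e^{i(-1)^l\varphi/2}$.

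This keeps $s=0$ and leaves $\Phi$ unchanged on those plaquettes. On the others, $\Phi=2p_1-\bar p\cos\varphi+p_2\cos^2\varphi$. Choosing $\cos\varphi=\bar p/2p_2$ lowers $\Omega$ by $cJ^8L^2-O(J^{10}L^2)$, a contradiction. Theorem 1 is proved. ∎

## VI. Flat-band pairing at weak coupling

We now set $J=1$. Overlaps of Bloch vectors are known to select the pair momentum when both partners lie in flat bands [14]. Here only one partner does, and the overlap is averaged over the Fermi surface of the other.

### A. Bounds on the thermodynamic potential

Let $\Omega_0$ be the potential at $T=\mu_\downarrow=0$, normalized so that $\Omega_0(0)=0$. Up to a constant, $\Omega$ and $\Omega_0$ differ by at most $CL^2e^{-3/(g\lambda_*)}$.

Choose a shell $|\varepsilon-\mu_\uparrow|\le\xi_0$ that avoids the band edges and the Van Hove energy, and define

$$
\Pi_D(\mathbf q)=\int_{-\xi_0}^{\xi_0}\frac{\lambda(\mathbf q;\mu_\uparrow+\xi)}{2\sqrt{\xi^2+4D^2}}\,d\xi .
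$$

The matrix $\mathbf u\mathbf u^T$ is bounded, and it is continuous except at one momentum. By dominated convergence, $\lambda$ is jointly continuous on the shell. Uniformly in $\mathbf q$, therefore,

$$
\Pi_D(\mathbf q)=\ln(1/D)\,[\lambda(\mathbf q)+o(1)]\qquad(D\to0). \tag{18}
$$

We take $L_0(g)$ so large that replacing momentum sums by integrals below costs at most $L^2D^2$ for all $D\ge e^{-3/(g\lambda_*)}$.

*Upper bound.* The sum of the negative eigenvalues of $H_\Delta$ is the minimum of $\mathrm{Tr}H_\Delta\Gamma$ over $0\le\Gamma\le1$. Take an FF order parameter with momentum $\mathbf q$, with $\Delta_A=0$, and with edge amplitudes $D\mathbf e$, where $|\mathbf e|=1$.

Start from the normal-state $\Gamma$. For each $\mathbf k$ in the shell, diagonalize the block formed by the upper-band majority state $\mathbf k$ and the minority FB state $\mathbf k-\mathbf q$. Its off-diagonal entry $\delta$ has $|\delta|^2=D^2|\mathbf u\cdot\mathbf e|^2/2$. The energy gain is

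$$
\sqrt{\xi^2/4+|\delta|^2}-|\xi|/2\ \ge\ \frac{|\delta|^2}{\sqrt{\xi^2+4D^2}}.
$$

Hence

$$
\min\Omega_0\le L^2D^2\left[g^{-1}-\mathbf e^\dagger\Pi_D(\mathbf q)\,\mathbf e+C\right]. \tag{19}
$$

*Lower bound.* Let $\Delta$ be arbitrary, with $D=\|\Delta\|/L$. Let $\Gamma_\uparrow$, $\Gamma_\downarrow$ and $\alpha$ be the diagonal and off-diagonal blocks of $\Gamma$. From $\Gamma^2\le\Gamma$ we have the standard constraints [8]

$$
\alpha\alpha^\dagger\le\Gamma_\uparrow-\Gamma_\uparrow^2,\qquad \alpha^\dagger\alpha\le\Gamma_\downarrow-\Gamma_\downarrow^2.
$$

Put $\xi=K-\mu_\uparrow$ and $\mathcal E=(\xi^2+4D^2)^{1/2}$. Take the trace of the first constraint against $\mathcal E$ and of the second against $|K|$. Completing the squares in $\Gamma_\uparrow$ and $\Gamma_\downarrow$ gives

$$
\begin{aligned}
\mathrm{Tr}\,\xi\Gamma_\uparrow&\ge\mathrm{Tr}\min(\xi,0)-\mathrm{Tr}\frac{(\mathcal E-|\xi|)^2}{4\mathcal E}+\mathrm{Tr}\,\alpha^\dagger\mathcal E\alpha,\\
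-\mathrm{Tr}\,K\Gamma_\downarrow&\ge\mathrm{Tr}\min(-K,0)+\mathrm{Tr}\,\alpha|K|\alpha^\dagger .
\end{aligned}
$$

The subtracted trace is at most $CL^2D^2$, because the density of states is bounded in the shell.

Now add the pairing term $2\,\mathrm{Re}\,\mathrm{Tr}\,\Delta^\dagger\alpha$ and minimize over $\alpha$ without constraint. In the band basis this gives $-\sum_{ij}|\Delta_{ij}|^2/(\mathcal E_i+|K_j|)$. There are three kinds of terms:

- Those with $j$ in a dispersive band total at most $C\|\Delta\|^2$ in magnitude, since $1/r$ is integrable.
- Those with $i$ outside the shell obey the same bound, since there $\mathcal E_i\ge\xi_0$.
- The rest give $\Pi_D$.

Thus

$$
\Omega_0(\Delta)\ge(g^{-1}-C)\,\|\Delta\|^2-\sum_{\mathbf q}z^\dagger\,\Pi_D(\mathbf q)\,z . \tag{20}
$$

### B. Amplitude and pair momentum

By (18) and (19), a minimizer of $\Omega$ has

$$
\Omega_0\le-L^2e^{-(2+o(1))/(g\lambda_*)}. \tag{21}
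$$

The elementary bound $\Omega_0\ge-CL^2D$ then gives $D\ge e^{-3/(g\lambda_*)}$, so (20) applies. Since $\Omega_0<0$, it forces $D\to0$ and

$$
\ln(1/D)\left[\|\Delta\|^{-2}\sum_{\mathbf q}z^\dagger\lambda(\mathbf q)z+o(1)\right]\ge g^{-1}-C . \tag{22}
$$

The bracket is at most $\lambda_*+o(1)$, so $g\lambda_*\ln(1/D)\ge1-o(1)$. Conversely, (20) gives $\Omega_0\ge-CL^2D^2\ln(1/D)$. Together with (21), this yields $g\lambda_*\ln(1/D)\le1+o(1)$. Inserting the amplitude into (22) proves (5).

At $\Delta=0$, the matrix $H_\Delta$ has at least $(3+n_+-C\delta)L^2$ eigenvalues below $-\delta$, for small fixed $\delta$. By the Hoffman–Wielandt inequality, $\Delta$ moves at most $CL^2D^2/\delta^2$ of them above $-\delta/2$. Equation (2) gives the polarization bound, which completes (a).

At $\mathbf q=0$ we have $\mathbf u=c_xc_y\,r^{-2}(1,-1)^T$. This vanishes at the saddle points of the upper band, so $\lambda(0)$ stays bounded as $\mu_\uparrow\to2$. At $\mathbf q=(\pi,\pi)$, the first component of $\mathbf u$ has modulus one at the saddle $(0,\pi)$, so $\lambda_*$ diverges. For $\mu_\uparrow$ close to $2$, continuity gives $\lambda(\mathbf q)\le\lambda_*/2$ near $\mathbf q=0$. Then (5) proves (c).

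### C. Sarma order

Let $\langle\cdot\rangle$ be the normalized average over the curve $2r=\varepsilon$, and let $\mathcal N$ be the density of states there. Put

$$
\gamma=\langle(c_x^2-c_y^2)^2\rangle/r^4,\qquad \lambda_S(\varepsilon)=\mathcal N(1-\gamma)/2.
$$

**Lemma 2.** *For $1.7\le r^2<2$, all $\mathbf q\in[-\pi,\pi]^2$ and all $z\in\mathbb C^2$,*

$$
z^\dagger\lambda(\mathbf q;\varepsilon)z\le\lambda_S(\varepsilon)|z|^2-c\left(|z_B+z_C|^2+|\mathbf q|^2|z|^2\right),
$$

*with $c$ locally uniform in $\varepsilon$. Equality holds for $\mathbf q=0$ and $z_B=-z_C$.*

*Proof.* Put $t=2-r^2=\sin^2(k_x/2)+\sin^2(k_y/2)\le0.3$. Then $\gamma\le t^2/r^4$ and $\cos k_{x,y}\ge1-2t>0$. With $N=z_Bc_xc_x'+z_Cc_yc_y'$, Lagrange's identity gives

$$
\langle|\mathbf u\cdot z|^2\rangle=\tfrac12|z|^2-r^{-2}\left\langle|N|^2/r'^2\right\rangle .
$$

Split $N=N_e+N_o$ and $r'^2=P_e+P_o$ into parts even and odd in $\mathbf k$. With sums over $j=x,y$,

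$$
r^2-P_e=\sum_j\sin^2\frac{q_j}2\cos k_j,\qquad P_o=\sum_j\sin\frac{q_j}2\cos\frac{q_j}2\sin k_j .
$$

The function $\sin^2k/\cos k$ is convex in $\sin^2(k/2)$ and vanishes at zero. Hence

$$
\sum_j\frac{\sin^2k_j}{\cos k_j}\le Z:=\frac{4t(1-t)}{1-2t}.
$$

By the Cauchy–Schwarz inequality $P_o^2\le(r^2-P_e)Z$, so

$$
\begin{pmatrix}P_e&P_o\\P_o&P_e\end{pmatrix}\le\begin{pmatrix}r^2&0\\0&r^2+Z\end{pmatrix}.
$$

The mean of $|N|^2/r'^2$ over $\pm\mathbf k$ is the quadratic form of the inverse of the left matrix, evaluated at $(N_e,N_o)$. It is therefore at least $|N_e|^2/r^2+|N_o|^2/(r^2+Z)$.

Define

$$
\Sigma=z_B\cos\frac{q_x}2+z_C\cos\frac{q_y}2,\qquad S=|z_B|^2\sin^2\frac{q_x}2+|z_C|^2\sin^2\frac{q_y}2.
$$

The square symmetry of the curve gives

$$
\langle|N_e|^2\rangle=\frac{r^4}4\left[(1-\gamma)|\Sigma|^2+2\gamma(|z|^2-S)\right],\qquad
\langle|N_o|^2\rangle=\frac{r^2}4(t-\gamma r^2)\,S .
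$$

Therefore

$$
\langle|\mathbf u\cdot z|^2\rangle\le\frac{1-\gamma}2|z|^2-\frac{1-\gamma}4|\Sigma|^2-\frac S4\left[\frac{t-\gamma r^2}{r^2+Z}-2\gamma\right].
$$

Since $\gamma\le t^2/r^4$, the bracket is positive whenever $(2-t)(1-2t)^2>4t^2(1-t)$. At $t=0.3$ this reads $0.272>0.252$, and by monotonicity it holds for smaller $t$.

Finally, $(1-\cos\frac{q_j}2)^2\le\sin^2\frac{q_j}2$ gives $|z_B+z_C|^2\le3(|\Sigma|^2+S)$. We also have $|\mathbf q|^2|z|^2\le C(S+|z_B+z_C|^2)$. These prove the inequality, and the equality case follows by substitution. ∎

For $\mu_\uparrow^2>6.8$, choose the shell inside the range of Lemma 2. Then $\lambda_*=\lambda_S(\mu_\uparrow)$. Since $\lambda_S$ is smooth, the Sarma eigenvalue of $\Pi_D(0)$ is $\lambda_*\ln(1/D)+O(1)$.

Write $D=e^{\,\omega-1/(g\lambda_*)}$. Taking a sufficiently negative constant $\omega$ in (19) shows that a minimizer has $\Omega_0\le-cL^2e^{-2/(g\lambda_*)}$. On the other hand, (20) and Lemma 2 give

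$$
\Omega_0\ge L^2D^2(\lambda_*\omega-C)+c\ln(1/D)\,Q .
$$

Thus $e^{2\omega}(\lambda_*\omega-C)\le-c$, which bounds $\omega$ on both sides. It follows that $Q\le Cg\|\Delta\|^2$. This proves (b) and completes Theorem 2. ∎

## VII. Conclusions and prospects

The Sarma order found numerically in Ref. [6] survives unrestricted minimization at both ends of the coupling range. At strong coupling it is the exact global minimum, so LO states, vortex textures and phase separation are all excluded. Neither chemical potential needs to lie at the FB there. At smaller $|\mu|$ the minimum is a chiral η state, and at higher field it is an η state on the corners. At weak coupling, imbalanced superfluidity does not disappear but moves to exponentially low temperatures, with pair momenta selected by the overlap matrix (4).

Several questions remain open. We have not estimated the coupling thresholds, so the theorems do not settle the value $U=-4J$. For $\mu_1<|\mu|<\mu_2$ we exclude the Sarma state but do not identify the minimizer. At weak coupling, (6) establishes Sarma order on lengths small compared with $\sqrt{J/g}$, but does not rule out slower variations.

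All results concern the pairing functional (1), which omits Hartree terms and fluctuations, and they are not claims about the exact Hubbard ground state. In particular, the energy that locks the edge phases at strong coupling is only of order $J^8/g^7$. Whether fluctuations preserve this selection is a natural next problem.

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963); W. V. Liu and F. Wilczek, Phys. Rev. Lett. **90**, 047002 (2003).

[3] S.-T. Wu and S. Yip, Phys. Rev. A **67**, 053603 (2003); D. E. Sheehy and L. Radzihovsky, Phys. Rev. Lett. **96**, 060401 (2006).

[4] L. He and P. Zhuang, Phys. Rev. B **79**, 024511 (2009); D.-H. Kim, J. S. J. Lehikoinen and P. Törmä, Phys. Rev. Lett. **110**, 055301 (2013).

[5] K.-E. Huhtinen, M. Tylutki, P. Kumar, T. I. Vanhala, S. Peotta and P. Törmä, *Spin-imbalanced pairing and Fermi surface deformation in flat bands*, arXiv:1802.00274.

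[6] M. Tylutki and P. Törmä, *Spin-imbalanced Fermi superfluidity in a Lieb lattice Hubbard model*, arXiv:1806.06964.

[7] N. Kaushal and M. Franz, arXiv:2412.16421; A. Nikolaenko *et al.*, arXiv:2502.12235.

[8] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[9] A. Freiji, C. Hainzl and R. Seiringer, J. Math. Phys. **53**, 012101 (2012).

[10] M. Lemm and B. Roos, *A first-order phase transition in spin-imbalanced BCS theory of superconductivity*, arXiv:2610.38961.

[11] C. Gruber, J. Jędrzejewski and P. Lemberger, J. Stat. Phys. **66**, 913 (1992); T. Kennedy, Rev. Math. Phys. **6**, 901 (1994).

[12] B. I. Spivak and S. A. Kivelson, Phys. Rev. B **43**, 3740 (1991); T. Kashimura, S. Tsuchiya and Y. Ohashi, Phys. Rev. A **82**, 033617 (2010).

[13] R. Moessner and J. T. Chalker, Phys. Rev. B **58**, 12049 (1998).

[14] G. Jiang and Y. Barlas, Phys. Rev. Lett. **131**, 016002 (2023); Z. Han, J. Herzog-Arbeitman, B. A. Bernevig and S. A. Kivelson, arXiv:2401.04163; Z.-T. Sun *et al.*, arXiv:2408.00548.
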